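\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\MT}{\operatorname{MT}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spn}{\operatorname{span}}

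\begin{document}

\title[Shift equivalence of C*-correspondences]{Shift equivalence of C*-correspondences does not pass to the Cuntz-Pimsner algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle in the negative the problem of whether shift equivalent regular C*-correspondences have strongly Morita equivalent Cuntz-Pimsner algebras.
We construct full, regular, finitely generated projective C*-correspondences $E$ and $F$ over a unital separable type I C*-algebra such that $E^{\otimes n} \simeq F^{\otimes n}$ for every $n \geq 2$, while $\O_E$ and $\O_F$ are not stably isomorphic.
In particular, shift equivalence does not pass to the Pimsner dilations.
The obstruction is a matrix of Brouwer degrees, which we show to be multiplicative.
As an application we obtain two automorphisms whose $n$-th powers are conjugate for every $n \geq 2$, but whose crossed products are not stably isomorphic.
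\end{abstract}

\maketitle

\section{Introduction}

Shift equivalence goes back to the 1973 work of Williams \cite{Wil73} on shifts of finite type.
He considered two relations on non-negative integer matrices.
Strong shift equivalence describes conjugacy of the shifts, whereas shift equivalence describes conjugacy of all their sufficiently high powers.
Kim and Roush \cite{KR92, KR99} proved that the two relations differ.
The subject entered operator algebras with Cuntz and Krieger \cite{CK80}, and it extends to C*-correspondences when matrix products are replaced by tensor products.

Two basic equivalences of C*-correspondences are known to give strongly Morita equivalent Cuntz-Pimsner algebras.
The first is the strong Morita equivalence of Muhly and Solel \cite{MS00}, which Eleftherakis, Kakariadis and Katsoulis \cite{EKK17} treated without any injectivity assumption.
The second is the strong shift equivalence of regular C*-correspondences, due to Muhly, Pask and Tomforde \cite{MPT08}.
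Shift equivalence is weaker than both.
Following Kakariadis and Katsoulis \cite{KK14}, it asks for an integer $m \geq 1$ and C*-correspondences $X$ and $Y$ such that
\begin{equation}\label{eq:se}
\begin{aligned}
E^{\otimes m} &\simeq X \otimes Y, & \qquad E \otimes X &\simeq X \otimes F, \\
F^{\otimes m} &\simeq Y \otimes X, & Y \otimes E &\simeq F \otimes Y.
\end{aligned}
\end{equation}
The corresponding question for this relation has remained unanswered.
\begin{quote}
\textbf{Permanence of shift equivalence.}
Let $E$ and $F$ be full, regular and non-degenerate C*-correspondences.
If $E$ and $F$ are shift equivalent, must $\O_E$ and $\O_F$ be strongly Morita equivalent?
\end{quote}
An affirmative answer was stated in \cite{KK14}, but the argument through Pimsner dilations has a gap; see the corrigendum \cite{KK22} and the analysis of Carlsen, Dor-On and Eilers \cite{CDE24}.
The question is recorded as open in the recent paper of Li and Ery\"uzl\"u Paulovicks \cite{LE26}.

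The known cases point towards an affirmative answer.
It holds for imprimitivity bimodules \cite{KK14}, and it holds when the isomorphisms in (\ref{eq:se}) satisfy additional coherence conditions \cite{Ery22, LE26}.
For finite essential matrices it follows from the work of Ara, Hazrat and Li \cite{AHL22} and the classification in \cite{ERRS21}.
For such matrices Bilich, Dor-On and Ruiz \cite{BDR24a} also obtain a stable gauge-equivariant homotopy equivalence.
On the negative side, the examples of Kim and Roush show that shift equivalence implies neither strong shift equivalence of C*-correspondences \cite{BDR24b} nor graded Morita equivalence of Leavitt path algebras \cite{BD26}.
However the primitive examples of \cite{KR99} have equivariantly stably isomorphic Cuntz-Krieger algebras, by a theorem of Bratteli and Kishimoto \cite{BK00}.

In this paper we show that the answer is negative, even under a hypothesis stronger than shift equivalence.
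We construct full, regular and finitely generated projective C*-correspondences $E$ and $F$ over a single unital separable type I C*-algebra such that
\[
E^{\otimes n} \simeq F^{\otimes n} \text{ for all } n \geq 2,
\qquad \text{and yet} \qquad
\O_E \otimes \K \not\simeq \O_F \otimes \K
\]
(Theorem \ref{T: main}).
The isomorphisms that we rule out are not required to respect the gauge actions or the coefficient algebra.
Consequently the gap in \cite{KK14} cannot be repaired (Corollary \ref{C: dilations}).
Without a unit, the Cuntz-Pimsner algebras themselves can be taken to be of type I (Corollary \ref{C: type I}).
The construction also gives eventually conjugate automorphisms whose crossed products are not strongly Morita equivalent (Corollary \ref{C: automorphisms}).

Our C*-correspondences are triangular and differ in one off-diagonal corner.
They are built from two sequences of projections $(p_j)_{j \in \bZ}$ and $(q_j)_{j \in \bZ}$, and from two kinds of partial isometries.
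The first kind matches two consecutive $p_j$ with two consecutive $q_j$, and the second kind matches three with three.
Tiling an interval by pieces of length two and three identifies the higher tensor powers.
A strong Morita equivalence of $\O_E$ and $\O_F$ would match the two sequences near $+\infty$, in a way that is translation invariant up to homotopy.
Winding numbers count how often such a matching uses each kind at each site, and produce integers $n$ and $n'$ with $2n + 3n' = 1$.
On the other hand we attach to the matching a polynomial $1 + nx + \cdots$ and show that it is invertible in $\bZ[x]$.
This forces $n = 0$, which is impossible.

The use of unstable topology to build C*-algebras with bad comparison properties goes back to Villadsen \cite{Vil98} and R{\o}rdam \cite{Ror03}.
A homotopical obstruction was also used by Bilich \cite{Bil25} to separate tensor algebras.
The $2 \times 2$ unitaries on which we test a matching are the elementary factors in the Schur parametrization of unitary Hessenberg matrices; see \cite{Sim05}.
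We need no results from these sources.

Throughout the paper C*-correspondences are non-degenerate and ideals are closed and two-sided.

\section{Preliminaries}

We assume familiarity with Hilbert modules \cite{Lan95}, Cuntz-Pimsner algebras \cite{Kat04} and the representation theory of C*-algebras \cite{Dix77}.
We write $[X]$ for the closed linear span of a set $X$, $\M(\cdot)$ for the multiplier algebra and $\K$ for the compact operators on $\ell^2$.
The open unit disc is denoted by $\bD$.

\subsection{C*-correspondences}

A C*-correspondence $E$ over $A$ is \emph{full} if its inner products span a dense subspace of $A$.
It is \emph{regular} if its left action $\phi$ is injective and takes values in $\K(E)$.
A representation $(\pi, t)$ induces a $*$-homomorphism $\psi_t$ on $\K(E)$, which is injective when $\pi$ is.
For a regular $E$ the representation is \emph{covariant} if $\psi_t \circ \phi = \pi$.
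By the Gauge-Invariant-Uniqueness-Theorem \cite[Theorem 6.4]{Kat04}, an injective covariant representation with a gauge action generates a copy of $\O_E$.
We will use this in the following concrete form.

\begin{lemma}\label{L: concrete}
Let $\gamma$ be an action of $\bT$ on a C*-algebra $\G$.
Let $A$ be a C*-subalgebra fixed pointwise by $\gamma$, and let $E$ be a closed subspace on which every $\gamma_z$ acts as multiplication by $z$.
Suppose that
\[
[AE] = E, \qquad EA \subseteq E, \qquad [E^*E] = A \subseteq [EE^*].
\]
Then $E$ is a full regular C*-correspondence over $A$ with $E^{\otimes n} \simeq [E^n]$ and $\O_E \simeq \ca(A, E)$.
If $A$ is unital then $E$ is finitely generated and projective.
\end{lemma}

\begin{proof}
The inclusions form an injective representation $(\pi, t)$.
Thus $\psi_t$ maps $\K(E)$ isomorphically onto $[EE^*]$, and $\psi_t(k)\xi = k(\xi)$ for $\xi \in E$.
It follows that $\phi(a) = \psi_t^{-1}(a)$ for $a \in A$.
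Hence $E$ is regular and $(\pi, t)$ is covariant, and $\gamma$ provides a gauge action.
The product map $E^{\otimes n} \to [E^n]$ preserves inner products.
If $A$ is unital then the identity operator of $E$ is compact, which gives the last claim.
\end{proof}

\subsection{Shift equivalence}

C*-correspondences $E$ and $F$ that satisfy (\ref{eq:se}) are called \emph{shift equivalent with lag $m$}.
Here and below $\simeq$ denotes a unitary bimodule isomorphism when it is applied to C*-correspondences.

\begin{lemma}\label{L: se}
Let $E$ and $F$ be C*-correspondences over $A$ such that $E^{\otimes 2} \simeq F^{\otimes 2}$ and $E^{\otimes 3} \simeq F^{\otimes 3}$.
Then they are shift equivalent with lag $4$.
\end{lemma}

\begin{proof}
Take $X = Y = E^{\otimes 2} \simeq F^{\otimes 2}$.
Then $X \otimes Y$ and $Y \otimes X$ are isomorphic to $E^{\otimes 4} \simeq F^{\otimes 4}$.
The other four products in (\ref{eq:se}) are isomorphic to $E^{\otimes 3} \simeq F^{\otimes 3}$.
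\end{proof}

\subsection{Liminal ideals and mapping tori}\label{S: tori}

For separable C*-algebras, strong Morita equivalence is the same as stable isomorphism \cite{BGR77}.
Every C*-algebra has a largest liminal ideal, which consists of the elements that are compact in every irreducible representation.
It also has a largest postliminal (that is, type I) ideal.
If the latter is non-zero then so is the former; see \cite[Chapter 4]{Dix77}.
Both ideals are preserved by isomorphisms, and their formation commutes with tensoring by $\K$.

The \emph{mapping torus} of a C*-algebra $\F$ with an automorphism $\theta$ is
\[
\MT(\F) := \{ f \in C(\bR, \F) \mid f(s+1) = \theta(f(s)) \text{ for all } s \in \bR \}.
\]
Its irreducible representations factor through point evaluations.
A multiplier of $\MT(\F)$ gives a bounded strictly continuous family $(T_s)_{s \in \bR}$ in $\M(\F)$ with $T_{s+1} = \theta(T_s)$.
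Let $\tau$ be the translation $\tau(f)(s) = f(s-1)$ on $C_0(\bR)$.
Then $(C_0(\bR) \otimes \F) \rtimes_{\tau \otimes \theta} \bZ$ is strongly Morita equivalent to $\MT(\F)$; see \cite[Theorem 2.2]{RW85}.

\subsection{Degree}

We write $H^*_c$ for integral cohomology with compact supports \cite[Chapter 6]{Spa66}.
It is functorial for proper maps, and a closed subset and its complement give a long exact sequence.
Let $Y$ be locally compact and let $s \colon Y \to \bC^k$ be a continuous map with compact zero set.
The orientation class in $H^{2k}(\bC^k, \bC^k \setminus \{0\})$ pulls back to a class $c(s) \in H^{2k}_c(Y)$.
This class is unchanged by homotopies whose zeros stay in a compact set, and $\iota^* c(s) = c(s \circ \iota)$ for proper maps $\iota$.
When $Y$ is an open convex subset of $\bC^k$ we have $H^{2k}_c(Y) = \bZ$, and $c(s)$ is the Brouwer degree of $s$ at $0$.

\section{Degree matrices}

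Our obstruction concerns invertible matrices that depend on a point of a polydisc and split into blocks on its faces.
In this section we attach integers to such functions and determine how they behave under products.

Fix $k \geq 1$.
We write $z = (z_1, \dots, z_k)$ for a point of $\ol{\bD}{}^k$, and we index the coordinates of $\bC^{k+1}$ by $0, \dots, k$.
Let $G_k$ be the group of continuous functions $T \colon \ol{\bD}{}^k \to \GL_{k+1}(\bC)$ such that, for $j = 1, \dots, k$,
\[
T(z) \in \GL_j(\bC) \oplus \GL_{k+1-j}(\bC) \quad \text{whenever } |z_j| = 1.
\]
Thus $|z_j| = 1$ separates the coordinates $0, \dots, j-1$ from $j, \dots, k$.

\begin{definition}
Let $T \in G_k$ and $0 \leq i < l \leq k$.
We define $d_{li}(T)$ to be the degree of the map
\begin{equation}\label{eq:deg}
\bD^{l-i} \to \bC^{l-i} : (z_{i+1}, \dots, z_l) \mapsto (T_{ii}(z), \dots, T_{l-1, i}(z)),
\end{equation}
where the remaining coordinates of $z$ are set equal to $1$.
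We put $d_{ii}(T) = 1$, and $d_{li}(T) = 0$ for $l < i$.
We call $d(T) = (d_{li}(T))$ the \emph{degree matrix} of $T$.
\end{definition}

The degree is well defined.
Indeed, for the points $z$ in (\ref{eq:deg}) the $i$-th column of $T(z)$ is supported in the rows $i, \dots, l$.
On the boundary of $\bD^{l-i}$ it is supported in the rows $i, \dots, l-1$, and so (\ref{eq:deg}) has no zeros there.

\begin{proposition}\label{P: degree}
The degree matrix has the following properties.
\begin{enumerate}
\item[(i)] It is constant along continuous paths in $G_k$.
\item[(ii)] If $l > i$ and $|T_{li}(z)|$ is strictly smaller than the norm of the $i$-th column of $T(z)$ for every $z$, then $d_{li}(T) = 0$.
\item[(iii)] We have $d(1) = 1$ and $d(T'T) = d(T') d(T)$ for all $T, T' \in G_k$.
\end{enumerate}
\end{proposition}

Item (i) is the homotopy invariance of the degree.
Under the hypothesis of item (ii) the map (\ref{eq:deg}) has no zeros.
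For item (iii) we will realize $d(T)$ as the matrix of an action on cohomology.
Let $S^{2k+1}$ be the unit sphere of $\bC^{k+1}$ and consider the locally compact space
\[
Y := (\ol{\bD}{}^k \times S^{2k+1}) \setminus \bigcup_{j=1}^k \{ (z, \xi) \mid |z_j| = 1 \text{ and } \xi_j = \dots = \xi_k = 0 \}.
\]
For $0 \leq i \leq k$ let $O_i := \bC^i \times \bD^{k-i}$ and define $\iota_i \colon O_i \to Y$ by
\[
\iota_i(v, z_{i+1}, \dots, z_k) = \Big( (1, \dots, 1, z_{i+1}, \dots, z_k), \ \frac{(v, 1, 0, \dots, 0)}{(1 + \|v\|^2)^{1/2}} \Big).
\]

\begin{lemma}\label{L: cohomology}
The maps $\iota_i$ are proper and induce an isomorphism
\[
(\iota_0^*, \dots, \iota_k^*) \colon H^{2k}_c(Y) \to \bigoplus_{i=0}^k H^{2k}_c(O_i) = \bZ^{k+1}.
\]
\end{lemma}

\begin{proof}
Let $Y_i$ be the set of $(z, \xi) \in Y$ for which $\xi_i$ is the last non-zero coordinate of $\xi$.
The sets $Y_i$ partition $Y$, and every $Y_0 \cup \dots \cup Y_i$ is closed in $Y$.
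By writing $\xi$ as a positive multiple of $(v, \lambda, 0, \dots, 0)$ with $|\lambda| = 1$ we get
\[
Y_i \cong \ol{\bD}{}^i \times O_i \times \bT,
\]
where the first factor records $z_1, \dots, z_i$.
Consider the closed subsets
\[
\Gamma_i := \{ (z, \xi) \in Y \mid z_1 = \dots = z_i = 1, \ \xi_{i+1} = \dots = \xi_k = 0 \}
\]
of $Y$.
The definition of $Y$ forces $\xi_i \neq 0$ on $\Gamma_i$.
Hence $\Gamma_i$ is the subset $\{(1, \dots, 1)\} \times O_i \times \bT$ of $Y_i$.
In particular the $\Gamma_i$ are pairwise disjoint, and $\iota_i$ is a homeomorphism onto the closed subset $O_i \times \{1\}$ of $\Gamma_i$.

Since $\ol{\bD}{}^i$ is compact and contractible, the inclusion $\Gamma_i \subseteq Y_i$ is a proper homotopy equivalence.
Thus $H^*_c(Y_i \setminus \Gamma_i) = 0$.
Induction on $i$ with the long exact sequence gives $H^*_c(Y \setminus \bigcup_i \Gamma_i) = 0$.
Therefore restriction is an isomorphism from $H^{2k}_c(Y)$ onto $\bigoplus_i H^{2k}_c(\Gamma_i)$.
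Finally $O_i \cong \bR^{2k}$, so restriction from $O_i \times \bT$ to $O_i \times \{1\}$ is an isomorphism in degree $2k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P: degree}]
It remains to prove item (iii).
The equality $d(1) = 1$ follows from item (ii).
The group $G_k$ acts on $Y$ by the homeomorphisms
\[
\widehat{T}(z, \xi) = (z, T(z)\xi / \|T(z)\xi\|).
\]
For $0 \leq l \leq k$ define $s_l \colon Y \to \bC^k$ by
\[
s_l(z, \xi) = (\xi_0, \dots, \xi_{l-1}, z_{l+1}, \dots, z_k).
\]
All zeros of this formula in $\ol{\bD}{}^k \times S^{2k+1}$ belong to $Y$.
Indeed at such a point we have $(\xi_j, \dots, \xi_k) \neq 0$ for $j \leq l$, and $|z_j| < 1$ for $j > l$.
Thus $s_l$ has a compact zero set.
We claim that
\begin{equation}\label{eq:pairing}
\iota_i^* \, \widehat{T}^* c(s_l) = \deg(s_l \circ \widehat{T} \circ \iota_i) = d_{li}(T).
\end{equation}

If $l < i$ then $s_l \circ \widehat{T} \circ \iota_i$ has the constant coordinate $z_{l+1} = 1$, and its degree is $0$.
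Let $l \geq i$.
On the range of $\iota_i$ the matrix $T(z)$ is block diagonal, with an upper left $i \times i$ block $T^-(z)$.
Up to a positive factor in its first $l$ coordinates, $s_l \circ \widehat{T} \circ \iota_i$ is the map
\[
(v, z_{i+1}, \dots, z_k) \mapsto \big( T^-(z) v, \ T_{ii}(z), \dots, T_{l-1,i}(z), \ z_{l+1}, \dots, z_k \big).
\]
We deform $T^-$ to the identity through invertible matrices, which is possible since its domain is contractible and $\GL_i(\bC)$ is connected.
Next, inside the entries $T_{ii}, \dots, T_{l-1,i}$ we replace $z_j$ by $(1-t) z_j + t$ for $j > l$, and let $t$ run from $0$ to $1$.
Throughout these homotopies the zeros satisfy $v = 0$ and $z_{l+1} = \dots = z_k = 0$.
They also stay away from the boundary of $\bD^{l-i}$, as we observed for (\ref{eq:deg}).
We end with the product of the identity on $\bC^i$, the map (\ref{eq:deg}) and the inclusion $\bD^{k-l} \to \bC^{k-l}$, the middle factor being absent when $l = i$.
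This proves (\ref{eq:pairing}).

Taking $T = 1$ shows that $c(s_0), \dots, c(s_k)$ correspond to the standard basis of $\bZ^{k+1}$ under Lemma \ref{L: cohomology}.
Hence (\ref{eq:pairing}) says that
\[
\widehat{T}^* c(s_l) = \sum_{i=0}^k d_{li}(T) \, c(s_i).
\]
Item (iii) now follows from $(\widehat{T'T})^* = \widehat{T}^* \circ (\widehat{T'})^*$.
\end{proof}

\begin{remark}
For $z \in \ol{\bD}$ consider the unitary
\begin{equation}\label{eq:schur}
\Theta(z) := \begin{bmatrix} z & -\sqrt{1 - |z|^2} \\ \sqrt{1 - |z|^2} & \ol{z} \end{bmatrix}.
\end{equation}
It is diagonal when $|z| = 1$, and $\Theta(1) = 1$.
Placing $\Theta(z_j)$ in the coordinates $j-1$ and $j$ gives an element of $G_k$.
Its degree matrix is the elementary matrix with $1$ in position $(j, j-1)$.
Hence every lower unitriangular integer matrix is a degree matrix.
As these do not commute for $k \geq 2$, the map $d$ does not factor through $K_1$.
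\end{remark}

\section{An obstruction to comparison}

We now construct the algebra from which the coefficients of our C*-correspondences are made.
Let
\[
\Omega := (\mathrm{U}(2) \times \mathrm{U}(3))^{\bZ},
\]
with points $\omega = (g_j, h_j)_{j \in \bZ}$ and shift $(\sigma \omega)_j = \omega_{j+1}$.
Let $H$ be a Hilbert space with orthonormal basis $\{\eta_j, \zeta_j \mid j \in \bZ\}$.
For $j \in \bZ$ define the following elements of $C(\Omega, \K(H))$:
\begin{itemize}
\item $p_j$ and $q_j$ are the constant projections onto $\bC \eta_j$ and $\bC \zeta_j$;
\item $u_j(\omega)$ is the partial isometry from $\spn\{\eta_j, \eta_{j+1}\}$ onto $\spn\{\zeta_j, \zeta_{j+1}\}$ with matrix $g_j$;
\item $v_j(\omega)$ is the partial isometry from $\spn\{\eta_j, \eta_{j+1}, \eta_{j+2}\}$ onto \linebreak $\spn\{\zeta_j, \zeta_{j+1}, \zeta_{j+2}\}$ with matrix $h_j$.
\end{itemize}
Let $\B$ be the C*-algebra that they generate.
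It is separable, and it is liminal since it is a C*-subalgebra of $C(\Omega, \K(H))$.
The projections $\sum_{|j| \leq n} (p_j + q_j)$ form an approximate unit for $\B$.
For $J \subseteq \bZ$ we thus obtain projections
\[
P_J := \sum_{j \in J} p_j \quad \text{and} \quad Q_J := \sum_{j \in J} q_j
\]
in $\M(\B)$.
We write $P, Q$ when $J = \bZ$, and $P_+, Q_+$ when $J = [0, \infty)$.

Let $L$ be the unitary with $L\eta_j = \eta_{j+1}$ and $L\zeta_j = \zeta_{j+1}$.
The formula
\[
\theta(b)(\omega) := L \, b(\sigma \omega) L^*
\]
defines an automorphism of $\B$ that increases the index of every generator by one.
The same formula gives its extension to $\M(\B)$.

Every $n \geq 2$ is a sum of twos and threes.
By adding the corresponding $u_j$ and $v_j$ we obtain partial isometries $w_n \in \B$ such that
\begin{equation}\label{eq:wn}
w_n^* w_n = P_{[0,n)} \quad \text{and} \quad w_n w_n^* = Q_{[0,n)} \qquad (n \geq 2).
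\end{equation}
The main result of this section says that $P_+$ and $Q_+$ cannot be matched in a translation invariant way, even up to homotopy and modulo $\B$.

\begin{proposition}\label{P: no path}
There is no strictly continuous path $(T_s)_{s \in [0,1]}$ in $Q \M(\B) P$ such that $T_1 = \theta(T_0)$ and $s \mapsto T_s^* T_s - P_+$ is a norm-continuous function with values in $\B$.
\end{proposition}

We need some terminology for the proof.
For $J \subseteq \bZ$ let $H_J$ be the range of $P_J + Q_J$ in $H$.
We say that $\omega$ is \emph{cut at $j$} if $H_{[j, \infty)}$ reduces all $u_i(\omega)$ and $v_i(\omega)$.
In this case it reduces $T(\omega)$ for every $T \in \M(\B)$.
A finite interval $J = [i, l]$ is a \emph{block} of $\omega$ if $\omega$ is cut at $i$ and at $l+1$.
For $T \in Q\M(\B)P$ we write
\[
T(\omega)_{li} := \langle T(\omega) \eta_i, \zeta_l \rangle
\quad \text{and} \quad
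T(\omega)_J := (T(\omega)_{li})_{l, i \in J}.
\]
Note that $\theta(T)(\omega)_{l+1, i+1} = T(\sigma\omega)_{li}$.

\begin{proof}[Proof of Proposition \ref{P: no path}]
Suppose that such a path exists.
The entries $T_s(\omega)_{li}$ are jointly continuous in $(s, \omega)$, since $s \mapsto q_l T_s p_i$ is a norm-continuous path in $\B$.
The set $\{T_s^*T_s - P_+ \mid s \in [0,1]\}$ is compact in $\B$, so there is $j_0 \geq 0$ with
\[
\| (T_s^* T_s - P_+) P_{[j_0, \infty)} \| \leq 1/2 \quad \text{for all } s \in [0,1].
\]
Consequently, whenever $J \subseteq [j_0, \infty)$ is a block of $\omega$, we have
\begin{equation}\label{eq:tail}
\| T_s(\omega)_J^* \, T_s(\omega)_J - 1 \| \leq 1/2.
\end{equation}
In particular the square matrix $T_s(\omega)_J$ is invertible, and all its rows and columns have norm at least $2^{-1/2}$.

\smallskip
\noindent \emph{Step 1: winding numbers.}
Let $j \geq j_0$ and suppose that $\{j\}$ is a block of $\omega$.
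Then
\[
\lambda := \big( (g_j)_{11}, \ (g_{j-1})_{22}, \ (h_j)_{11}, \ (h_{j-1})_{22}, \ (h_{j-2})_{33} \big)
\]
belongs to $\bT^5$, and every point of $\bT^5$ arises in this way from diagonal matrices.
On $H_{\{j\}}$ the generators $u_j, u_{j-1}, v_j, v_{j-1}, v_{j-2}$ send $\eta_j$ to $\lambda_1 \zeta_j, \dots, \lambda_5 \zeta_j$ respectively, and they annihilate $\zeta_j$.
All other $u_i$ and $v_i$ vanish there.
Thus the representation of $\B$ on $H_{\{j\}}$ depends only on $\lambda$, and so does its extension to $\M(\B)$.
We may therefore write
\[
T_s(\omega)_{jj} = f_{s,j}(\lambda),
\]
where $f_{s,j}(\lambda)$ is continuous in $(s, \lambda)$ and never zero.
For $\mu \in \bT$, the unitary that fixes $\eta_j$ and multiplies $\zeta_j$ by $\mu$ carries the representation for $\lambda$ to the representation for $\mu\lambda$.
Hence
\begin{equation}\label{eq:homog}
f_{s,j}(\mu \lambda) = \mu f_{s,j}(\lambda).
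\end{equation}
Let $n_1, \dots, n_5$ be the winding numbers of $f_{s,j}$ in its five variables.
They do not depend on $s$.
Since $f_{1, j+1} = f_{0,j}$, they do not depend on $j \geq j_0$ either.
By (\ref{eq:homog}) we have $n_1 + \dots + n_5 = 1$.

Now let all the matrices in $\omega$ be equal to $1$, except for $g_j$.
Then $[j, j+1]$ is a block, and $\det T_0(\omega)_{[j,j+1]}$ is a nowhere vanishing continuous function of $g_j \in \mathrm{U}(2)$.
On the loop $g_j = \diag(\mu, \ol{\mu})$ it equals
\[
f_{0,j}(\mu, 1, 1, 1, 1) \, f_{0,j+1}(1, \ol{\mu}, 1, 1, 1).
\]
This loop is contractible in $\mathrm{SU}(2)$, and so $n_1 = n_2$.
The same argument for the block $[j, j+2]$ and the loops $h_j = \diag(\mu, \ol{\mu}, 1)$ and $h_j = \diag(1, \mu, \ol{\mu})$ gives $n_3 = n_4 = n_5$.
We conclude that
\begin{equation}\label{eq:23}
2 n_1 + 3 n_3 = 1.
\end{equation}

\smallskip
\noindent \emph{Step 2: degree matrices.}
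For $i \geq j_0$, $k \geq 1$ and $z \in \ol{\bD}{}^k$, let $\omega_i(z)$ be the point of $\Omega$ with
\[
g_{i+j-1} = \Theta(z_j) \qquad (j = 1, \dots, k)
\]
and all other matrices equal to $1$, where $\Theta$ is as in (\ref{eq:schur}).
The interval $[i, i+k]$ is a block of $\omega_i(z)$, and $\omega_i(z)$ is cut at $i+j$ when $|z_j| = 1$.
Hence
\[
T^{i,k}_s(z) := T_s(\omega_i(z))_{[i, i+k]}
\]
defines a continuous path $s \mapsto T_s^{i,k}$ in $G_k$.
Put $a_0 = b_0 = 1$ and
\[
a_k := d_{k0}(T_s^{i,k}), \qquad b_k := d_{k0}((T_s^{i,k})^*) \qquad (k \geq 1).
\]
These integers do not depend on $s$, by Proposition \ref{P: degree}(i).
As $\sigma \omega_{i+1}(z) = \omega_i(z)$ we have $T_1^{i+1,k} = T_0^{i,k}$, so they do not depend on $i \geq j_0$ either.

Let $0 \leq m < l \leq k$.
Setting $z_j = 1$ for $j \notin \{m+1, \dots, l\}$ turns $\omega_i(z)$ into $\omega_{i+m}(z_{m+1}, \dots, z_l)$.
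Therefore
\[
d_{lm}(T_0^{i,k}) = a_{l-m} \quad \text{and} \quad d_{lm}((T_0^{i,k})^*) = b_{l-m}.
\]
By (\ref{eq:tail}), the line segment from $(T_0^{i,k})^* T_0^{i,k}$ to $1$ lies in $G_k$.
Proposition \ref{P: degree} then gives $d((T_0^{i,k})^*) \, d(T_0^{i,k}) = 1$.
The $(k,0)$ entry of this identity reads
\begin{equation}\label{eq:conv}
\sum_{m=0}^k b_{k-m} \, a_m = 0 \qquad (k \geq 1).
\end{equation}

The elements $T_0 p_{j_0}$ and $q_{j_0} T_0$ belong to $\B$.
Thus both $\|q_{j_0+k} T_0 p_{j_0}\|$ and $\|q_{j_0} T_0 p_{j_0+k}\|$ tend to zero as $k \to \infty$.
They dominate the $(k,0)$ entries of $T_0^{j_0,k}$ and of its adjoint respectively, uniformly in $z$.
By (\ref{eq:tail}) and Proposition \ref{P: degree}(ii), we get $a_k = b_k = 0$ for all large $k$.
Hence $\sum_k a_k x^k$ and $\sum_k b_k x^k$ are polynomials, and by (\ref{eq:conv}) their product is $1$.
They are therefore constant, and in particular $a_1 = 0$.

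On the other hand $a_1$ is the degree of the map $z \mapsto T_0(\omega_i(z))_{ii}$ on $\bD$.
On the unit circle this map equals $f_{0,i}(z, 1, 1, 1, 1)$, and so $a_1 = n_1$.
Now (\ref{eq:23}) becomes $3 n_3 = 1$, which is a contradiction.
\end{proof}

We close this section with a point of $\Omega$ that will help us to recognize ideals.

\begin{lemma}\label{L: generic}
There is $\omega_* \in \Omega$ with the following properties.
\begin{enumerate}
\item[(i)] The set $\{\sigma^n \omega_* \mid n \geq N\}$ is dense in $\Omega$ for every $N$.
\item[(ii)] Evaluation at $\sigma^n \omega_*$ maps $\B$ onto $\K(H)$ for every $n \in \bZ$.
\item[(iii)] These evaluations are pairwise inequivalent representations of $\B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\omega_* = (g_j, h_j)_j$ so that no $g_j$ has a zero entry, and so that for each length every word from a countable dense set of words occurs infinitely often among the positive indices.
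This gives item (i).
At $\sigma^n\omega_*$, the elements $q_j u_j p_j$ and $q_{j+1} u_j p_j$ are non-zero multiples of the matrix units that send $\eta_j$ to $\zeta_j$ and to $\zeta_{j+1}$.
These generate $\K(H)$, which gives item (ii).
Finally
\[
\|(q_j u_j p_j)(\sigma^n \omega_*)\| = |(g_{j+n})_{11}|.
\]
If two of the evaluations were equivalent, then the sequence $(|(g_j)_{11}|)_j$ would be periodic.
This contradicts item (i).
\end{proof}

\section{Shift equivalence and Cuntz-Pimsner algebras}

From now on $R$ stands for either $P$ or $Q$, and $R_J$, $R_+$ have the corresponding meaning.
We write $\epsilon_{ab}$ for the matrix units of $M_3(\bC)$.
Define
\[
\F_R := M_3(\B) + \{ \diag(\lambda P_+, \mu R_+, \nu 1) \mid \lambda, \mu, \nu \in \bC \} \subseteq M_3(\M(\B)).
\]
This is a separable type I C*-algebra that contains $M_3(\B)$ as an ideal, with quotient $\bC^3$.
Since $\theta(R_+) - R_+ \in \B$, applying $\theta$ entrywise gives an automorphism of $\F_R$ that is trivial on the quotient.
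We denote it again by $\theta$.
The first two diagonal projections are copies of each other in $\F_P$, but not in $\F_Q$.
We begin by showing that this difference is visible in the mapping tori.

\begin{proposition}\label{P: tori}
The C*-algebras $\MT(\F_P)$ and $\MT(\F_Q)$ are of type I and are not strongly Morita equivalent.
\end{proposition}

\begin{proof}
Let $I := \MT(M_3(\B))$.
To unify the notation we write
\[
(R^1, R^2, R^3) := (P, R, 1) \quad \text{and} \quad (R^1_+, R^2_+, R^3_+) := (P_+, R_+, 1).
\]
For $a = 1, 2, 3$ and $s \in [0,1]$ put $m_a(s) := (1-s) R^a_+ + s \, \theta(R^a_+)$, and extend $m_a$ to $\bR$ by the rule $m_a(s+1) = \theta(m_a(s))$.
Then $m_a \otimes \epsilon_{aa} \in \MT(\F_R)$.
By multiplying these elements with periodic scalar functions we see that
\[
\MT(\F_R)/I \simeq C(\bT) \oplus C(\bT) \oplus C(\bT),
\]
and that $m_a \otimes \epsilon_{aa}$ lifts the unit of the $a$-th summand.

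The ideal $I$ is liminal because $\B$ is, and so $\MT(\F_R)$ is of type I.
In fact $I$ is the largest liminal ideal.
Indeed, if $x \notin I$ then $x(s) \notin M_3(\B)$ for some $s$.
The representation $y \mapsto y(s)(\omega_*)$ on $H^3$ is irreducible by Lemma \ref{L: generic}, and the image of $x$ is not compact.

Fix a rank one projection $\kappa \in \K$.
Let $\chi_a \in C(\bT, \K)^3$ be the constant function $\kappa$ in the $a$-th summand, and let
\[
\beta_R \colon C(\bT, \K)^3 \to \M(I \otimes \K)/(I \otimes \K)
\]
be the Busby map of $\MT(\F_R) \otimes \K$.
For $R = P$ we have $m_1 = m_2$.
The multiplier $m_1 \otimes \epsilon_{21} \otimes \kappa$ then implements a Murray-von Neumann equivalence $\beta_P(\chi_1) \sim \beta_P(\chi_2)$.

Suppose that there is an isomorphism from $\MT(\F_P) \otimes \K$ onto $\MT(\F_Q) \otimes \K$.
It preserves the largest liminal ideal $I \otimes \K$.
Hence it induces automorphisms of $\M(I \otimes \K)/(I \otimes \K)$ and of $C(\bT, \K)^3$ that intertwine $\beta_P$ and $\beta_Q$.
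An automorphism of $C(\bT, \K)^3$ permutes the three summands and preserves projections of constant rank one.
Any two such projections in $C(\bT, \K)$ are equivalent, since complex line bundles over $\bT$ are trivial.
It follows that $\beta_Q(\chi_a) \sim \beta_Q(\chi_b)$ for some $a \neq b$.
We may assume that $(a,b) = (1,2)$ or that $a = 3$.

For the rest of the proof let $R = Q$.
Lift a partial isometry from $\beta_Q(\chi_a)$ to $\beta_Q(\chi_b)$ to a multiplier $W$ of $I \otimes \K$.
Each $R^c$ is fixed by $\theta$.
Thus the constant function $\pi_c := R^c \otimes \epsilon_{cc} \otimes \kappa$ is a projection in $\M(I \otimes \K)$, and it dominates $m_c \otimes \epsilon_{cc} \otimes \kappa$.
We may therefore replace $W$ by $\pi_b W \pi_a$.
Then $W = T \otimes \epsilon_{ba} \otimes \kappa$ for a multiplier $T$ of $\MT(\B)$ such that
\[
T = R^b T R^a, \qquad T^*T - m_a \in \MT(\B), \qquad TT^* - m_b \in \MT(\B).
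\]

If $(a,b) = (1,2)$ then $(T_s)_{s \in [0,1]}$ is a path of the kind excluded by Proposition \ref{P: no path}.
If $a = 3$ then $T_0^* T_0 - 1$ and $T_0 T_0^* - R^b_+$ belong to $\B$, where $R^b_+$ is $P_+$ or $Q_+$.
Let $\omega$ be the point all of whose matrices are equal to $1$, so that every $H_{\{j\}}$ reduces $T_0(\omega)$.
As $j \to -\infty$, the norm of $T_0(\omega)$ on $H_{\{j\}}$ tends to $1$ by the first relation and to $0$ by the second.
In both cases we have reached a contradiction.
\end{proof}

To obtain unital examples we compactify the real line.
Let $Z := \bR \cup \{\infty\}$, and extend the translation $\tau$ to $C(Z)$.
Put
\[
\G_R := (C(Z) \otimes \F_R) \rtimes_{\tau \otimes \theta} \bZ
\quad \text{and} \quad
\G_R^0 := (C_0(\bR) \otimes \F_R) \rtimes_{\tau \otimes \theta} \bZ.
\]

\begin{proposition}\label{P: crossed}
The algebra $\G_R^0$ is the largest postliminal ideal of $\G_R$.
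Moreover $\G_P^0$ and $\G_Q^0$ are not strongly Morita equivalent, and neither are $\G_P$ and $\G_Q$.
\end{proposition}

\begin{proof}
By Subsection \ref{S: tori}, $\G_R^0$ is strongly Morita equivalent to $\MT(\F_R)$.
Thus Proposition \ref{P: tori} shows that $\G_R^0$ is postliminal, and that $\G_P^0$ and $\G_Q^0$ are not strongly Morita equivalent.
A stable isomorphism preserves the largest postliminal ideals, so only the first claim remains.
For this it suffices to show that the largest liminal ideal $\mathcal{L}$ of
\[
\G_R / \G_R^0 \simeq \F_R \rtimes_\theta \bZ
\]
is zero.

The ideal $\mathcal{L}$ is invariant under the dual action.
If it is non-zero, then averaging a positive element over $\bT$ gives $0 \neq b \in \mathcal{L} \cap \F_R$.
Let $\pi$ be the representation of $\F_R$ on $H^3$ given by evaluation at $\omega_*$.
Then $\pi \circ \theta^n$ is equivalent to evaluation at $\sigma^n \omega_*$.
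By Lemma \ref{L: generic} these representations are irreducible and pairwise inequivalent.
Hence the commutant of $\bigoplus_{n \in \bZ} \pi \circ \theta^{-n}$ consists of the scalar diagonal operators.
Of these only the constants commute with the shift, so the regular representation $\Lambda$ of $\F_R \rtimes \bZ$ induced by $\pi$ is irreducible.
Therefore $\Lambda(b) = \bigoplus_n \pi(\theta^{-n}(b))$ is compact, and so
\[
\| b(\sigma^n \omega_*) \| = \| \pi(\theta^n(b)) \| \to 0 \quad \text{as } n \to \infty.
\]
But $b$ is a non-zero norm-continuous function on $\Omega$, and this contradicts Lemma \ref{L: generic}(i).
\end{proof}

We now find the C*-correspondences inside these crossed products.
Let $\widetilde{\B} := \B + \bC 1$.
For $n \geq 0$ let $D_n^R \subseteq \F_R$ be the closed subspace of all matrices
\begin{equation}\label{eq:Dn}
\begin{bmatrix}
\lambda P_{[n,\infty)} & 0 & x \\
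0 & \mu R_{[n,\infty)} & y \\
0 & 0 & b
\end{bmatrix}
\end{equation}
with $\lambda, \mu \in \bC$, $x \in P_{[0,n)} \B$, $y \in R_{[0,n)} \B$ and $b \in \widetilde{\B}$.
Then $D_0^R$ is a C*-algebra with unit $e := \diag(P_+, R_+, 1)$.
For both values of $R$ we identify it with $\bC^2 \oplus \widetilde{\B}$ through $(\lambda, \mu, b)$.
We set
\[
A := C(Z) \otimes (\bC^2 \oplus \widetilde{\B})
\quad \text{and} \quad
E_R := (C(Z) \otimes D_1^R) \, U \subseteq \G_R,
\]
where $U \in \M(\G_R)$ is the canonical unitary that implements $\tau \otimes \theta$.

\begin{proposition}\label{P: corr}
The space $E_R$ is a full, regular, finitely generated projective C*-correspondence over $A$, and $\O_{E_R}$ is isomorphic to a full corner of $\G_R$.
Moreover $E_P^{\otimes n} \simeq E_Q^{\otimes n}$ for all $n \geq 2$.
\end{proposition}

\begin{proof}
We drop the superscript $R$ while it is fixed.
Matrix multiplication gives
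\[
[D_m \, \theta^m(D_n)] = D_{m+n} \quad \text{and} \quad [D_n^* D_n] = \theta^n(D_0) \qquad (m, n \geq 0).
\]
Furthermore $e = \sum_{i=1}^3 x_i x_i^*$ for the elements
\[
x_1 = p_0 \otimes \epsilon_{13}, \qquad x_2 = R_{\{0\}} \otimes \epsilon_{23}, \qquad x_3 = \diag(P_{[1,\infty)}, R_{[1,\infty)}, 1)
\]
of $D_1$.
Hence $D_0 \subseteq [D_1 D_1^*]$.
Thus $A$ and $E_R$ satisfy the hypotheses of Lemma \ref{L: concrete} for the dual action on $\G_R$.
So $E_R$ is a full, regular, finitely generated projective C*-correspondence with $\O_{E_R} \simeq \ca(A, E_R)$, and
\begin{equation}\label{eq:powers}
E_R^{\otimes n} \simeq [E_R^n] = (C(Z) \otimes D_n) \, U^n.
\end{equation}

We claim that $\ca(A, E_R) = e \G_R e$, where we write $e$ for $1 \otimes e$.
The inclusion from left to right is clear.
The corner $e \G_R e$ is the closed span of the spaces
\[
(C(Z) \otimes e \F_R \theta^n(e)) \, U^n \qquad (n \geq 0)
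\]
and their adjoints.
By (\ref{eq:powers}), $\ca(A, E_R)$ contains $(C(Z) \otimes [D_{n+m} \theta^n(D_m)^*]) U^n$ for all $m \geq 0$.
Put $e_m := \diag(P_{[0,m)}, R_{[0,m)}, 1)$.
By using matrices that are supported in the third column we get
\[
e_{n+m} M_3(\B) \theta^n(e_m) \subseteq [D_{n+m} \theta^n(D_m)^*].
\]
As $m$ increases, the union of the left hand sides is dense in $e M_3(\B) \theta^n(e)$.
Together with the diagonal matrices in $D_n$ this space spans $e \F_R \theta^n(e)$, and the claim follows.
The ideal of $\F_R$ generated by $e$ contains $\B \otimes \epsilon_{33}$, and hence $M_3(\B)$.
Since $e$ lifts the unit of $\bC^3$, it is full in $\F_R$, and therefore in $\G_R$.

Finally let $n \geq 2$, and write the matrix (\ref{eq:Dn}) as $(\lambda, \mu, x, y, b)$.
With $w_n$ as in (\ref{eq:wn}), the map
\[
\Phi \colon D_n^P \to D_n^Q : (\lambda, \mu, x, y, b) \mapsto (\lambda, \mu, x, w_n y, b)
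\]
is a linear bijection.
An element $(\lambda', \mu', b')$ of $\bC^2 \oplus \widetilde{\B}$ acts on the entry $y$ by $y \mapsto \mu' y$ from the left, and by $y \mapsto y \, \theta^n(b')$ from the right.
This entry contributes to inner products only through $\theta^{-n}(y^* y')$, and $(w_n y)^* (w_n y') = y^* y'$.
Thus $(f \otimes d) U^n \mapsto (f \otimes \Phi(d)) U^n$ defines a unitary $A$-bimodule map from $E_P^{\otimes n}$ onto $E_Q^{\otimes n}$.
\end{proof}

\begin{theorem}\label{T: main}
There are a unital separable type I C*-algebra $A$ and full, regular, non-degenerate, finitely generated projective C*-correspondences $E$ and $F$ over $A$ such that:
\begin{enumerate}
\item[(i)] $E^{\otimes n} \simeq F^{\otimes n}$ for every $n \geq 2$.
\item[(ii)] $E$ and $F$ are shift equivalent with lag $4$.
\item[(iii)] $\O_E$ and $\O_F$ are not strongly Morita equivalent.
\end{enumerate}
\end{theorem}

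\begin{proof}
The algebra $A$ defined above is unital and separable, and it is of type I because $\B$ is liminal.
Take $E = E_P$ and $F = E_Q$.
Item (i) is part of Proposition \ref{P: corr}, and item (ii) follows from Lemma \ref{L: se}.
By Proposition \ref{P: corr} again, $\O_E$ and $\O_F$ are strongly Morita equivalent to $\G_P$ and $\G_Q$ respectively.
Item (iii) now follows from Proposition \ref{P: crossed}.
\end{proof}

\begin{remark}
Our proof uses both the ideals of the Cuntz-Pimsner algebras and the noncommutativity of $\B$.
It does not decide whether there is a counterexample with simple Cuntz-Pimsner algebras, or one with commutative coefficients.
\end{remark}

\section{Applications}

\subsection{Pimsner dilations}

The Pimsner dilation $E_\infty$ of a full regular C*-correspondence $E$ is an imprimitivity bimodule over the fixed point algebra of $\O_E$.
It satisfies $\O_{E_\infty} \simeq \O_E$; see \cite{Pim97, KK14}.
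The approach of \cite{KK14} was to pass a shift equivalence to the dilations.
This step fails in general.

\begin{corollary}\label{C: dilations}
There are shift equivalent full regular C*-correspondences whose Pimsner dilations are not strongly Morita equivalent.
\end{corollary}

\begin{proof}
Let $E$ and $F$ be as in Theorem \ref{T: main}.
Strongly Morita equivalent C*-correspondences have strongly Morita equivalent Cuntz-Pimsner algebras \cite{MS00, EKK17}.
Applying this to $E_\infty$ and $F_\infty$ would contradict Theorem \ref{T: main}(iii).
\end{proof}

\subsection{Cuntz-Pimsner algebras of type I}

The point at infinity was added only to obtain a unit.
Without it the Cuntz-Pimsner algebras become extensions of a stably commutative algebra by a liminal one.

\begin{corollary}\label{C: type I}
There are full regular C*-correspondences $E$ and $F$ over a separable C*-algebra such that $E^{\otimes n} \simeq F^{\otimes n}$ for all $n \geq 2$, and such that $\O_E$ and $\O_F$ are of type I and are not strongly Morita equivalent.
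\end{corollary}

\begin{proof}
Replace $C(Z)$ by $C_0(\bR)$ in the definitions of $A$ and $E_R$.
The proof of Proposition \ref{P: corr} applies unchanged, except that $1 \otimes e$ is now a multiplier and the modules need not be finitely generated.
Thus $\O_{E_R}$ is a full corner of $\G_R^0$, and Proposition \ref{P: crossed} completes the proof.
\end{proof}

\subsection{Eventually conjugate automorphisms}

Eventually conjugate shifts of finite type have stably isomorphic Cuntz-Krieger algebras, by the results quoted in the introduction.
The analogous statement for automorphisms of C*-algebras and their crossed products is false.

\begin{corollary}\label{C: automorphisms}
There are automorphisms $\alpha$ and $\beta$ of a separable type I C*-algebra $B$ such that $\alpha^n$ is conjugate to $\beta^n$ for every $n \geq 2$, while $B \rtimes_\alpha \bZ$ and $B \rtimes_\beta \bZ$ are of type I and are not strongly Morita equivalent.
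\end{corollary}

\begin{proof}
For $n \geq 2$ the sum $W_n := \sum_{k \in \bZ} \theta^{nk}(w_n)$ converges strictly to a partial isometry from $P$ to $Q$ that is fixed by $\theta^n$.
Since $P + Q = 1$, the multiplier $V_n := W_n + W_n^*$ is a selfadjoint unitary, and $V_n P_+ V_n = Q_+$.
Conjugation by $\diag(1, V_n, 1)$ therefore gives an isomorphism
\[
\varphi_n \colon C_0(\bR) \otimes \F_P \to C_0(\bR) \otimes \F_Q
\]
that commutes with $(\tau \otimes \theta)^n$.
Let $B := C_0(\bR) \otimes \F_P$, and put
\[
\alpha := \tau \otimes \theta \quad \text{and} \quad \beta := \varphi_2^{-1} \circ (\tau \otimes \theta) \circ \varphi_2.
\]
Then $\varphi_2^{-1} \circ \varphi_n$ conjugates $\alpha^n$ to $\beta^n$.
The two crossed products are isomorphic to $\G_P^0$ and $\G_Q^0$, so Proposition \ref{P: crossed} applies.
\end{proof}

\end{document}
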